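\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathop{\rm pr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\DO}{{\rm DO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
}

\begin{document}

\par\noindent{\LARGE\bf
Broken segments and solvability of parameter-\\dependent
linear ordinary differential equations\par}

{\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{135mm}{\small
Boyko, Kunzinger and Popovych proved that all linear ordinary differential
equations with a real parameter are solvable on an open planar set if and only
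if each connected component of this set meets the lines of constant parameter
in intervals. We give a short proof, whose topological part is the removal of
one U-turn from a path and uses no form of the Jordan curve theorem. We also
obtain short proofs of their theorems on fundamental sets of solutions, on
cokernels and on equations without nonzero solutions. The last of these is
strengthened to coefficients that are real analytic in both variables.
}\par\vspace{6mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{sec:intro}

A linear ordinary differential equation (ODE) with continuous coefficients and
nonvanishing leading coefficient can be solved on any interval on which it is
defined, and its homogeneous counterpart has a basis of solutions with
nonvanishing Wronskian; see, e.g., \cite[Chapter~IV]{Hartman}.
Both facts may fail for equations
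\begin{equation}\label{eq:ode}
Pu:=\sum_{i=0}^p g^i(t,x)u_i=f(t,x),\qquad u_i:=\p_x^iu,
\end{equation}
with a real parameter~$t$, when solutions are required to be jointly continuous
on an open set~$\Omega$ of the $(t,x)$-plane.
The same is true for systems
\begin{equation}\label{eq:system}
v_x=A(t,x)v+F(t,x).
\end{equation}
Equation~\eqref{eq:ode} is the special case of~\eqref{eq:system} in which
$v=(u,u_1,\dots,u_{p-1})^{\mathsf T}$, $A$ is the companion matrix of~$P$ and
$F=(f/g^p)e_p$, where $e_p=(0,\dots,0,1)^{\mathsf T}$.

Boyko, Kunzinger and Popovych~\cite{BKP} determined the domains on which such
failures occur. Their main theorem \cite[Theorem~4.3]{BKP} says that all
equations~\eqref{eq:ode} are solvable on~$\Omega$ precisely when every connected
component of~$\Omega$ is $x$-simple, i.e., has intervals as its vertical
sections. On any other domain, every operator~$P$ has an infinite-dimensional
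cokernel \cite[Theorem~4.4]{BKP}. They also characterized the domains on which
fundamental sets of solutions with nonvanishing Wronskians always exist
\cite[Theorem~3.4]{BKP}, and those on which some homogeneous equation has no
nonzero solution \cite[Theorem~3.11]{BKP}.

In this paper we reprove these four theorems, using only elementary topology and
the textbook theory of the Cauchy problem. All obstructions come from one
configuration, which we call a broken segment. The arguments of~\cite{BKP} are
simplified in three places.
\begin{itemize}\itemsep=0ex
\item
In \cite[Lemma~2.5]{BKP}, the Jordan curve theorem and an analysis of the
enclosed region produce a rectangle in~$\Omega$ with a punctured side.
A broken segment suffices instead, and it is found by counting the horizontal
links of a path (Lemma~\ref{lem:broken}).
\item
The cokernel is treated in~\cite{BKP} by means of an auxiliary $x$-simple domain,
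an elimination procedure for fundamental solutions and estimates of
sub-Wronskians. We replace these by one integration against a solution of the
adjoint system (Theorem~\ref{thm:cokernel}).
\item
Equations without nonzero solutions are constructed in~\cite{BKP} twice: with
real analytic coefficients under an additional hypothesis on~$\Omega$
(Theorem~3.10), and in general, through four cases and with cutoff functions,
with coefficients analytic in~$x$ only (Theorem~3.11). We give one construction,
which needs neither cases nor cutoffs and yields real analytic coefficients in
general (Theorem~\ref{thm:zero}).
\end{itemize}

Several ingredients are taken from~\cite{BKP}, although none of its results is
assumed. These are the Cauchy problem along a graph, the singular
function~\eqref{eq:h}, series and bump functions attached to missing points, and
the powers of $\p_x-H$. The set~$U$ in Lemma~\ref{lem:dense} and the deletion of
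vertical lines in Theorem~\ref{thm:zero} come from the proof of
\cite[Theorem~3.11]{BKP}, whose case conditions essentially describe broken
segments.

For $P=\p_x$ acting on smooth functions, the solvability criterion is older. It
follows from Malgrange's theorem on $P$-convexity~\cite{Malgrange} and
H\"ormander's description of $P$-convex planar domains
\cite[Theorem~10.8.3]{Hormander}. The latter is proved by sweeping the interior
of a simple polygon with an open-and-closed argument (cf.\ also~\cite{Kalmes}).
We use that argument too, but only for a rectangle, so that no simple polygon
and no interior have to be constructed. Deriving convexity from a minimal path
is an idea familiar from the Tietze--Nakajima theorem; see~\cite{BK}.
The endpoints of a broken segment lie on inseparable leaves of the vertical
foliation. Such leaves are a known obstruction to the global solvability of
vector fields \cite[Theorem~6.4.2]{DH}, and De~Leo~\cite{DeLeo} used divergent
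integrals near them to study cokernels of vector fields on~$\R^2$.

\begin{notation*}
Throughout, $\Omega\subseteq\R^2$ is open and nonempty, and $p\geqslant1$ is an
arbitrary fixed integer. For $U\subseteq\R^2$ we put
$U_t:=\{x\mid(t,x)\in U\}$ and $\pr_tU:=\{t\mid U_t\ne\varnothing\}$.
Lines $t=\mathrm{const}$ are called vertical. The symbol $[a,b]$ stands for the
closed interval with endpoints~$a$ and~$b$, \emph{in either order}, whereas
$\int_a^b$ is oriented as usual.
By $\DO^p(\Omega)$ we denote the set of operators~$P$ of the form~\eqref{eq:ode}
with $g^0,\dots,g^p\in{\rm C}(\Omega)$ and $g^p$ vanishing nowhere.
Solutions belong to the space ${\rm C}^p_x(\Omega)$ of functions~$u$ for which
$u,u_1,\dots,u_p$ exist and are continuous on~$\Omega$, and
$\im P:=P({\rm C}^p_x(\Omega))$.
\end{notation*}

Section~\ref{sec:sets} contains the topological lemmas.
Homogeneous and inhomogeneous equations are considered in
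Sections~\ref{sec:hom} and~\ref{sec:inhom}, which are independent of each other,
and systems in Section~\ref{sec:systems}. The main theorem is
Theorem~\ref{thm:main}. Its proof needs only Lemmas~\ref{lem:broken}
and~\ref{lem:cauchy} and the integral~\eqref{eq:blowup}.
We do not discuss the distributional solutions studied in~\cite{BKP}.

\section{Simple sets and broken segments}\label{sec:sets}

\begin{definition}[\cite{BKP}]
An open set $U\subseteq\R^2$ is \emph{$x$-simple} if $U_t$ is an interval for
each $t\in\pr_tU$. An \emph{$x$-simple piece} of~$\Omega$ is an $x$-simple
connected component of $\Omega\cap(I\times\R)$ for some open interval~$I$.
\end{definition}

\begin{definition}
A vertical segment $\{\tau\}\times[a,b]$ is \emph{broken} in~$\Omega$ if its
endpoints belong to~$\Omega$, it is not contained in~$\Omega$, and there is a
sequence $t_k\to\tau$ with $\{t_k\}\times[a,b]\subset\Omega$ for all~$k$.
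\end{definition}

\begin{example}
The segment $\{0\}\times[-1,1]$ is broken in $\R^2\setminus\{(0,0)\}$.
The set $\R^2\setminus(\R\times\{0\})$ has no broken segments. It is not
$x$-simple, but both of its components are.
\end{example}

\begin{lemma}\label{lem:broken}
If $\Omega$ has no broken segments, then each connected component of~$\Omega$ is
$x$-simple.
\end{lemma}

\begin{proof}
Take two points of one component that lie on the same vertical line. They can be
joined in~$\Omega$ by a path made of finitely many horizontal and vertical links,
since the points reachable in this way from a given one form an open and closed
subset of~$\Omega$. Choose such a path with the fewest horizontal links. It
suffices to show that it has none.

Otherwise, as the horizontal displacements add up to zero, two successive
horizontal links have opposite directions. They form a U-turn
\[
(r,a)\to(s,a)\to(s,b)\to(r',b)
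\]
in~$\Omega$, where $r$ and~$r'$ lie on the same side of~$s$, and possibly $a=b$.
Reversing the path if necessary, we may assume that $r\in[r',s]$.
The set
\[
J:=\{t\in[r,s]\mid\{t\}\times[a,b]\subset\Omega\}
\]
contains~$s$ and is open in $[r,s]$. It is also closed, because for $t\in[r,s]$
the points $(t,a)$ and $(t,b)$ lie on the path, and no segment is broken.
Hence $r\in J$. Replacing the U-turn by $(r,a)\to(r,b)\to(r',b)$ saves a
horizontal link, which is a contradiction.
\end{proof}

With each broken segment $\{\tau\}\times[a,b]$ we associate a sequence $(t_k)$ as
in the definition and a point $(\tau,c)\notin\Omega$ with $c$ strictly
between~$a$ and~$b$. Since $t_k\ne\tau$, we may take the $t_k$ pairwise distinct.
The function
\begin{equation}\label{eq:h}
h(t,x):=\frac{\sgn(b-a)}{(t-\tau)^2+(x-c)^2}
\end{equation}
is real analytic on~$\Omega$, and with $\delta_k:=|t_k-\tau|$ we have
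\begin{equation}\label{eq:blowup}
\int_a^bh(t_k,x)\,{\rm d}x
=\frac1{\delta_k}\left(\arctan\frac{|a-c|}{\delta_k}
+\arctan\frac{|b-c|}{\delta_k}\right)\to+\infty
\quad\mbox{as}\quad k\to\infty.
\end{equation}

For existence results we use the following standard fact
\cite[Section~IV.1 and Theorem~V.2.1]{Hartman}. If $A$ and~$F$ are continuous on
an open set~$U$ and $(t,x_0)\in U$, then the system~\eqref{eq:system} with
$v(t,x_0)=v_0$ has a unique solution on the component of~$U_t$ containing~$x_0$,
and this solution is jointly continuous in $(t,x,x_0,v_0)$.

\begin{lemma}\label{lem:cauchy}
An open $x$-simple set~$U$ contains the graph of a continuous function
$\theta\colon\pr_tU\to\R$. For any $P\in\DO^p(U)$, $f\in{\rm C}(U)$ and
$\zeta^1,\dots,\zeta^p\in{\rm C}(\pr_tU)$, the equation $Pu=f$ has exactly one
solution $u\in{\rm C}^p_x(U)$ with $u_{s-1}(t,\theta(t))=\zeta^s(t)$,
$s=1,\dots,p$.
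\end{lemma}

\begin{proof}
Cover $\pr_tU$ by open intervals~$I_j$ with $I_j\times\{x_j\}\subset U$, and take
a subordinate partition of unity $(\chi_j)$. Then
$\theta(t):=\sum_j\chi_j(t)x_j$ is a convex combination of points of the
interval~$U_t$ and so belongs to~$U_t$. For each~$t$, solve the Cauchy problem
on~$U_t$. The functions $u,\dots,u_{p-1}$ are continuous on~$U$ by the fact just
quoted, and $u_p$ is continuous by the equation.
\end{proof}

The next lemma is needed only for equations without nonzero solutions.

\begin{lemma}\label{lem:dense}
If $\Omega$ has no $x$-simple pieces, then the endpoints of broken segments are
dense in~$\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are a nonempty open interval~$I$ and a number~$a$ such that
$I\times\{a\}$ lies in~$\Omega$ and contains no such endpoint. The set
\[
U:=\{(t,x)\mid t\in I,\ \{t\}\times[a,x]\subset\Omega\}
\]
is open, connected and $x$-simple. Let $(\tau,b)\in\Omega\cap(I\times\R)$ be a
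limit of points $(t_k,x_k)\in U$. For large~$k$ we have
$\{t_k\}\times[x_k,b]\subset\Omega$ and hence
$\{t_k\}\times[a,b]\subset\Omega$. Since $\{\tau\}\times[a,b]$ is not broken, it
follows that $(\tau,b)\in U$. Thus $U$ is also closed in
$\Omega\cap(I\times\R)$, and so it is an $x$-simple piece.
\end{proof}

\section{Homogeneous linear ordinary differential equations\\ with parameter}
\label{sec:hom}

Solutions $\varphi^1,\dots,\varphi^p$ of $Pu=0$ form a \emph{fundamental set}
on~$\Omega$ if each solution equals $\sum_s\zeta^s(t)\varphi^s$ for exactly one
tuple $\zeta=(\zeta^1,\dots,\zeta^p)$ of continuous functions on $\pr_t\Omega$.
The Wronskian $\mathrm W:=\det(\varphi^s_{s'-1})_{s,s'=1}^p$ of any $p$~solutions
satisfies the Liouville--Ostrogradski equation
$\mathrm W_x=-(g^{p-1}/g^p)\mathrm W$.

\begin{lemma}\label{lem:vanish}
Let $\{\tau\}\times[a,b]$ be a broken segment, and let $H\in{\rm C}(\Omega)$
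satisfy $\int_a^bH(t_k,x)\,{\rm d}x\to+\infty$. Then every solution of $u_x=Hu$
on~$\Omega$ vanishes at $(\tau,a)$.
\end{lemma}

\begin{proof}
Let $k\to\infty$ in
$u(t_k,a)=u(t_k,b)\exp\big({-}\int_a^bH(t_k,x)\,{\rm d}x\big)$.
\end{proof}

\begin{theorem}\label{thm:fund}
The following are equivalent:
\begin{itemize}\itemsep=0ex
\item[{\rm({\it i})}] For each $P\in\DO^p(\Omega)$, the equation $Pu=0$ has a
fundamental set of solutions on~$\Omega$ whose Wronskian vanishes nowhere.
\item[{\rm({\it ii})}] $\Omega$ is $x$-simple.
\end{itemize}
\end{theorem}

\begin{proof}
({\it ii})${}\Rightarrow{}$({\it i}):
By Lemma~\ref{lem:cauchy} there are solutions~$\varphi^s$ with
$\varphi^s_{s'-1}=\delta_{ss'}$ on the graph of~$\theta$. Their Wronskian equals
one on this graph and therefore has no zeros. The solution
$\sum_s\zeta^s\varphi^s$ has Cauchy data~$\zeta$, so the uniqueness part of the
lemma shows that the set is fundamental.

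({\it i})${}\Rightarrow{}$({\it ii}):
If there were a broken segment, then for $P=\p_x^p-h\p_x^{p-1}$ every Wronskian
would satisfy $\mathrm W_x=h\mathrm W$, and would have a zero
by~\eqref{eq:blowup} and Lemma~\ref{lem:vanish}. By Lemma~\ref{lem:broken}, each
component~$U$ of~$\Omega$ is therefore $x$-simple.
Now apply~({\it i}) to $P=\p_x^p$. The indicator function of~$U$ is a solution,
so it equals $\sum_s\zeta^s\varphi^s$. Clearly $\zeta(t)\ne0$ for $t\in\pr_tU$,
while $\zeta(t)=0$ for $t\in\pr_t(\Omega\setminus U)$ because $\mathrm W$ has no
zeros. Hence different components have disjoint projections, and $\Omega$ is
$x$-simple.
\end{proof}

The next theorem contains both Theorem~3.10 and Theorem~3.11 of~\cite{BKP}.

\begin{theorem}\label{thm:zero}
If $\Omega$ has an $x$-simple piece, then $Pu=0$ has a solution $u\not\equiv0$
for each $P\in\DO^p(\Omega)$. Otherwise there is an infinite-parameter family of
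operators $P\in\DO^p(\Omega)$, with $g^p=1$ and with coefficients real analytic
in $(t,x)$, for which $Pu=0$ has only the zero solution.
\end{theorem}

\begin{proof}
Let $U$ be an $x$-simple piece. Solve $Pu=0$ on~$U$ by Lemma~\ref{lem:cauchy},
with nonzero Cauchy data supported in a compact set $K\subset\pr_tU$. The
solution vanishes outside $U\cap(K\times\R)$. This set is closed in~$\Omega$, so
extension by zero gives a solution on~$\Omega$.

Suppose now that there are no $x$-simple pieces. Let $B_1,B_2,\dots$ be open
discs forming a base of the topology of~$\Omega$. We recursively choose broken
segments $\{\tau_j\}\times[a_j,b_j]$, with associated sequences $(t_{jk})_k$,
numbers~$c_j$ and functions~$h_j$ as in~\eqref{eq:h}, such that
\[
(\tau_j,a_j)\in B_j,\qquad
\tau_j\notin T_j:=\{\tau_i,\,t_{ik}\mid i<j,\ k\in\mathbb N\}.
\]
Lemma~\ref{lem:dense} allows this: $T_j$ is compact and at most countable, so
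$B_j\setminus(T_j\times\R)$ is open and nonempty.
Put $d_1:=1$ and $d_j:=\min\{1,\dist(\tau_j,T_j)\}>0$ for $j>1$, and define
\[
H:=\sum_{j=1}^\infty\lambda_jh_j
\quad\mbox{with arbitrary}\quad 0<\lambda_j\leqslant2^{-j}d_j^2.
\]

The function~$H$ is real analytic on~$\Omega$. Indeed, let $\Omega$ contain the
open disc of radius~$4r$ about~$z$. Then $z$ has distance $\rho_j\geqslant4r$
from $(\tau_j,c_j)$. On the ball of radius~$r$ about~$z$ in~$\mathbb C^2$, the
denominator of~$h_j$ has modulus at least
$\rho_j^2-2\rho_jr-r^2\geqslant7r^2$. Hence the series converges there uniformly
to a holomorphic function.

Fix~$j$ and consider the series on the segments $\{t_{jk}\}\times[a_j,b_j]$.
For $i>j$ we have $t_{jk}\in T_i$ and so
$|\lambda_ih_i|\leqslant\lambda_id_i^{-2}\leqslant2^{-i}$. The finitely many
terms with $i<j$ remain bounded as $k\to\infty$, because $\tau_i\ne\tau_j$.
Therefore
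\begin{equation}\label{eq:dominant}
H(t_{jk},x)=\lambda_jh_j(t_{jk},x)+O(1)\quad\mbox{as}\quad k\to\infty,
\quad\mbox{uniformly in}\quad x\in[a_j,b_j].
\end{equation}
By~\eqref{eq:blowup} and Lemma~\ref{lem:vanish}, each solution of $u_x=Hu$
vanishes at all the points $(\tau_j,a_j)$. These points are dense in~$\Omega$, so
$\p_x-H$ is injective on ${\rm C}^1_x(\Omega)$. Consequently $P:=(\p_x-H)^p$ is
injective on ${\rm C}^p_x(\Omega)$. Different sequences $(\lambda_j)$ give
different operators, since $g^{p-1}=-pH$ and \eqref{eq:dominant} at $x=c_j$
determines~$\lambda_j$.
\end{proof}

\section{Inhomogeneous linear ordinary differential equations\\ with parameter}
\label{sec:inhom}

\begin{theorem}\label{thm:main}
The equation $Pu=f$ has a solution on~$\Omega$ for all $P\in\DO^p(\Omega)$ and
all $f\in{\rm C}(\Omega)$ if and only if each connected component of~$\Omega$ is
$x$-simple.
\end{theorem}

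\begin{proof}
If the components are $x$-simple, apply Lemma~\ref{lem:cauchy} to each of them.
If not, Lemma~\ref{lem:broken} provides a broken segment $\{\tau\}\times[a,b]$.
A solution of $\p_x^pu=h$ would satisfy
\[
\int_a^bh(t_k,x)\,{\rm d}x=u_{p-1}(t_k,b)-u_{p-1}(t_k,a)
\to u_{p-1}(\tau,b)-u_{p-1}(\tau,a),
\]
contrary to~\eqref{eq:blowup}.
\end{proof}

The same argument works for an arbitrary operator once the integrand is
multiplied by a solution of the adjoint system, as in the classical Lagrange
identity.

\begin{theorem}\label{thm:cokernel}
Suppose that some connected component of~$\Omega$ is not $x$-simple. Then for
each $P\in\DO^p(\Omega)$ there are functions $f^\alpha\in{\rm C}^\infty(\Omega)$,
$\alpha>0$, that are linearly independent modulo $\im P$. In particular,
${\rm C}(\Omega)/\im P$ is infinite dimensional, and so is
${\rm C}^\infty(\Omega)/P({\rm C}^\infty(\Omega))$ if $P$ has smooth
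coefficients.
\end{theorem}

\begin{proof}
Take a broken segment $\{\tau\}\times[a,b]$ from Lemma~\ref{lem:broken}, and
write $Pu=f$ as $v_x=Av+(f/g^p)e_p$. Let $w_k\colon[a,b]\to\R^p$ solve
\[
w_k'=-A(t_k,x)^{\mathsf T}w_k,\qquad w_k(c)=\varepsilon_ke_p,
\]
where $\varepsilon_k>0$ is so small that $|w_k|\leqslant1$ on $[a,b]$. Define
linear functionals on ${\rm C}(\Omega)$ by
\[
L_kf:=\int_a^b\frac{w_k(x)\cdot e_p}{g^p(t_k,x)}\,f(t_k,x)\,{\rm d}x.
\]
If $f=Pu$, then the integrand is the derivative of $w_k(x)\cdot v(t_k,x)$, and so
$|L_kf|\leqslant|v(t_k,a)|+|v(t_k,b)|$. Since $v$ is continuous at $(\tau,a)$ and
$(\tau,b)$, \emph{the sequence $(L_kf)$ is bounded for each $f\in\im P$}.

The weight in~$L_k$ is nonzero at $x=c$. Hence there is a smooth function~$f_k$
with $L_kf_k=1$ that is supported in an arbitrarily small disc about $(t_k,c)$.
Choose this disc of radius less than $1/k$ and disjoint from the lines $t=t_j$,
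$j\ne k$. The discs accumulate only at $(\tau,c)\notin\Omega$, so the sums
$f^\alpha:=\sum_kk^\alpha f_k$ are locally finite on~$\Omega$, and
$L_kf^\alpha=k^\alpha$. No nontrivial linear combination of the sequences
$(k^\alpha)_k$, $\alpha>0$, is bounded. Therefore no nontrivial linear
combination of the~$f^\alpha$ belongs to $\im P$.
\end{proof}

\section{Linear systems of ordinary differential equations\\ with parameter}
\label{sec:systems}

The corresponding theorems of \cite[Section~6]{BKP} follow in the same way.
Below, $A$ is a continuous $p\times p$ matrix function on~$\Omega$,
$F\in{\rm C}(\Omega,\R^p)$, and solutions belong to ${\rm C}^1_x(\Omega,\R^p)$.
A matrix solution~$\Phi$ of $\Phi_x=A\Phi$ is \emph{fundamental} if each solution
of $v_x=Av$ equals $\Phi\zeta$ for exactly one
$\zeta\in{\rm C}(\pr_t\Omega,\R^p)$.

\begin{theorem}
1.\ All systems $v_x=Av$ have fundamental matrices with nowhere vanishing
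determinants if and only if $\Omega$ is $x$-simple.

2.\ If $\Omega$ has an $x$-simple piece, then each system $v_x=Av$ has a solution
$v\not\equiv0$. Otherwise there is an infinite-parameter family of real
analytic~$A$ for which it has only the zero solution.

3.\ All systems $v_x=Av+F$ are solvable on~$\Omega$ if and only if each connected
component of~$\Omega$ is $x$-simple. If some component is not, then for each~$A$
infinitely many smooth~$F$ are linearly independent modulo the image of $\p_x-A$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cauchy} and its proof apply to systems with the Cauchy condition
$v(t,\theta(t))=\zeta(t)$. As before, this gives the existence of fundamental
matrices in~1, of nonzero solutions in~2 and of solutions in~3.

Let $E$ be the identity matrix. For the converse in~1, a broken segment would
force each solution of $\Phi_x=h\Phi$ to vanish at a point, by
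Lemma~\ref{lem:vanish}. Taking $A=hE$ thus excludes broken segments, and each
component~$U$ is $x$-simple. For $A=0$, write the solution that equals~$e_p$
on~$U$ and zero elsewhere as $\Phi\zeta$. Then $\zeta$ has no zeros on $\pr_tU$
and vanishes on $\pr_t(\Omega\setminus U)$, so these projections are disjoint.

For the rest of~2, take $A=HE$ with $H$ from the proof of
Theorem~\ref{thm:zero}. For the rest of~3, note that the proof of
Theorem~\ref{thm:cokernel} does not use the form of~$A$. With $g^p$ replaced
by~$1$, it yields the required right hand sides $F=f^\alpha e_p$.
\end{proof}

\end{document}
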